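\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\omg}{\mathbf{\Omega}}
\newcommand{\dsets}{\mathbf{dSets}}
\newcommand{\ssets}{\mathbf{sSets}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rt}{\mathfrak{r}}
\newcommand{\Lift}{\mathsf{Lift}}
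\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Inverting the root functor by a single lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pratali's theorem that a normal dendroidal set is a
localization of its operad of elements. The lifts of a dendrex along the root
functor form a category with an initial object, and one lifting problem turns
this fact into a homotopy inverse. The argument does not need normality, and it
applies to every base change of the root functor.
\end{abstract}

\keywords{Localization, $\infty$-operads, dendroidal sets, root functor.}

\maketitle
\tableofcontents

\section*{Introduction and main results}

\noindent An $\infty$-category is often easiest to handle when it is presented by
an ordinary category and a class of arrows to be inverted. Such a presentation
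always exists, by a theorem stated by Joyal \cite[\S13.6]{Joy} and proved by
Stevenson \cite{Ste17}.

\begin{theorem*}[Joyal, Stevenson]
For every simplicial set $X$, the last vertex map $\cN(\Delta/X)\to X$ becomes a
weak categorical equivalence once the arrows that it sends to identities are
inverted.
\end{theorem*}

\noindent Pratali \cite[Theorem 3.13]{Pra25} extended this to $\infty$-operads.
She attaches to a dendroidal set $X$ a discrete operad $(\omg/X)^\otimes$ and a
\emph{root functor} $\rt_X\colon\cN_d(\omg/X)^\otimes\to X$, and shows that
$\rt_X$ is a localization when $X$ is normal. This result is used in
\cite{ACP25} to prove that relative operads model $\infty$-operads.

Her proof, like Stevenson's, is a reduction to representables. One shows that
$X\mapsto\cN_d(\omg/X)^\otimes$ and its localization preserve colimits and normal
monomorphisms, and inducts over skeleta. For a tree one builds a section and a
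homotopy, and shows that the homotopy descends to the localization.

A more recent way to recognize operadic localizations is the theorem of Arakawa,
Carmona and Pratali \cite[Theorem 1.8]{ACP26} that the relative dendroidal Rezk
nerve computes them. It extends work of Mazel-Gee \cite{MG19} and
Arakawa--Cnossen \cite{AC26}. Its proof uses complete dendroidal Segal spaces and
the closed monoidal structure on the $\infty$-category of $\infty$-operads, and
computes the colimit of a simplicial resolution.

\begin{center}
\emph{\textbf{Question.} Can the root functor be inverted directly, with neither a
reduction to trees nor a theorem on Rezk nerves?}
\end{center}

\subsection*{Main results}
It can, and the argument gives slightly more than the original statement.

\begin{theorem*}[\ref{main}]
Let $X$ be any dendroidal set. Let $W$ be a set of arrows of $(\omg/X)^\otimes$
that contains the root preserving arrows and is sent to identities by $\rt_X$.
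Then $\rt_X$ induces an operadic weak equivalence
\[
\overline{\rt_X}\colon\cN_d(\omg/X)^\otimes[W^{-1}]\xrightarrow{\ \sim\ }X .
\]
For a simplicial set $X$ this is the theorem of Joyal and Stevenson.
\end{theorem*}

\noindent The proof has two steps.
\begin{enumerate}
\item The lifts of a dendrex $T\to X$ along $\rt_X$, with the root preserving
transformations between them, form a category with an initial object
(Lemma~\ref{initial}).
\item A map whose spaces of lifts are weakly contractible is a localization
(Proposition~\ref{criterion}). Indeed, one lift in one square gives a section of
$\overline{\rt_X}$ compatible with the localization map. That map is an
epimorphism in the homotopy category, so the section is an inverse.
\end{enumerate}
From \cite{Pra25} we take only definitions. The results we quote are three
foundational ones, stated in Section~\ref{homotopy}. The only induction over trees
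that remains is the one inside these foundations, notably in the Reedy model
structure on simplicial presheaves with \emph{levelwise} weak equivalences.

Several ideas come from earlier work. Proposition~\ref{criterion} is an operadic
form of Hinich's Key Lemma \cite[1.3.6]{Hin16}. In our application, the dendroidal
space $\cL$ in its proof is the relative Rezk nerve of \cite{Rez01,ACP26}, and
\cite[Theorem 1.8]{ACP26} could replace step~(2). We claim no priority for the
criterion as a statement, nor for the idea of applying it to the root functor.
That localizations are epimorphisms is also exploited in \cite{AC26,ACP26}. The
initial lift of a dendrex is the image of the section that Pratali constructs for
trees. Our contribution is the retract argument of step~(2), and the short
complete proof that results from combining it with step~(1).

\section{Preliminaries}

\noindent A general reference for this section is \cite{HM22}.

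\subsection{Trees and dendroidal sets}\label{trees}
Let $\omg$ be a skeleton of the category of finite rooted trees, and $\dsets$ its
category of presheaves. We use the same letter for a tree $T$, for the coloured
operad freely generated by its vertices, and for the representable presheaf. The
dendroidal nerve is $\cN_d$. Simplicial sets are identified with dendroidal sets
over the one-edge tree $\eta$, and $i^*Z$ is the underlying simplicial set of a
dendroidal set $Z$. Its vertices, edges and degenerate edges are the
\emph{objects}, \emph{arrows} and \emph{identities} of $Z$.

The edges of $T$ form a poset $E(T)$ whose largest element is the root $r_T$. The
set $T(e_1,\dots,e_n;d)$ has one element if the $e_i$ are distinct and are the
leaves of a subtree with root $d$, and is empty otherwise. Hence \emph{a map into
a tree is determined by its effect on objects}. For an edge $d$, the full
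suboperad $T_d\subseteq T$ on the edges $e\le d$ is a subtree with root $d$. We
identify it with an object of $\omg$ by a chosen isomorphism.

A dendroidal set $X$ is \emph{normal} if $\mathrm{Aut}(T)$ acts freely on $X_T$ for
every $T$. Trees are normal, and so is anything that maps to a normal dendroidal
set.

\subsection{Tensor product}\label{tensor}
The dendroidal set $T\otimes\Delta^n$ is the nerve of the Boardman--Vogt tensor
product of $T$ and $[n]$. This extends by colimits to $A\otimes\Delta^n$ for any
dendroidal set $A$, and for simplicial $A$ it is the cartesian product. Let
$\pr\colon A\otimes\Delta^n\to A$ be induced by $\Delta^n\to\Delta^0$. Put
$\hom(A,Z)_n=\dsets(A\otimes\Delta^n,Z)$. An $n$-simplex $h$ of $\hom(A,Z)$ has a
\emph{component} $h_a\colon\Delta^n\to i^*Z$ at each object $a$ of $A$.

For an operad $P$, the simplicial set $\hom(T,\cN_dP)$ is the nerve of the
category of operad maps $T\to P$ and natural transformations. A natural
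transformation is a family of unary operations, one for each edge of $T$, that
commutes with the operations of $T$.

\subsection{Dendroidal homotopy theory}\label{homotopy}

\begin{theorem}[\cite{CM11}; see also {\cite[\S1]{CM13}}]\label{operadic}
There is a model structure on $\dsets$, called \emph{operadic}, whose cofibrant
objects are the normal dendroidal sets and whose fibrant objects are the
$\infty$-operads. Its trivial fibrations are the maps with the right lifting
property against all boundary inclusions $\partial T\to T$. On
$\dsets/\eta=\ssets$ it induces the Joyal model structure.
\end{theorem}

\noindent We write $\Ho$ for its homotopy category. For an $\infty$-operad $Z$, let
$k(A,Z)\subseteq\hom(A,Z)$ consist of the simplices whose components send all
edges of $\Delta^n$ to equivalences.

\begin{theorem}[{\cite[6.7, 6.8]{CM11}, \cite[3.1, 3.3]{CM13}}]\label{maps}
Let $A\to B$ be a monomorphism of normal dendroidal sets, and $Z\to Z'$ a
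fibration between $\infty$-operads.
\begin{enumerate}
\item $\hom(A,Z)$ is a quasicategory, $k(A,Z)$ is its maximal Kan complex, and
$\pi_0k(A,Z)=\Ho(A,Z)$.
\item $k(B,Z)\to k(A,Z)\times_{k(A,Z')}k(B,Z')$ is a Kan fibration.
\end{enumerate}
\end{theorem}

\noindent A \emph{dendroidal space} is a functor
$\cA\colon\omg^{\mathrm{op}}\to\ssets$. We write $\cA_0$ for its dendroidal set of
vertices, and put $\cA(A)=\lim_{T\to A}\cA(T)$ for a dendroidal set $A$. A
dendroidal set is regarded as a dendroidal space with discrete values.

\begin{theorem}[\cite{BM11}, {\cite[Proposition 5.2]{CM13}}]\label{reedy}
Dendroidal spaces carry the \emph{Reedy} model structure, whose weak equivalences
are the levelwise weak homotopy equivalences. A map $\cA\to\cB$ is a (trivial)
fibration if and only if
$\cA(T)\to\cA(\partial T)\times_{\cB(\partial T)}\cB(T)$ is a (trivial) Kan
fibration for every tree $T$.
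\end{theorem}

\noindent We shall use two immediate consequences.
\begin{enumerate}
\item[(A)] If $\cA\to\cB$ is a Reedy trivial fibration, then $\cA_0\to\cB_0$ is an
operadic trivial fibration. This holds because trivial Kan fibrations are
surjective on vertices.
\item[(B)] For an $\infty$-operad $Z$, put $\cK Z(T)=k(T,Z)$. Then $(\cK Z)_0=Z$,
and $\cK Z(\partial T)=k(\partial T,Z)$ because $k(-,Z)$ takes colimits to limits.
By Theorem~\ref{maps}(2), $\cK$ takes fibrations between $\infty$-operads to Reedy
fibrations.
\end{enumerate}

\section{Localization of dendroidal sets}

\subsection{The localization map}
Let $Y$ be a normal dendroidal set, $W$ a set of arrows of $Y$, and $J$ the nerve
of the contractible groupoid on two objects. Define
$\lambda\colon Y\to Y[W^{-1}]$ as the pushout of
$\bigsqcup_W\Delta^1\to\bigsqcup_WJ$ along $\bigsqcup_W\Delta^1\to Y$. Its target
is again normal. The following standard lemma says that $\lambda$ has the
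universal property that defines localization in \cite[Definition 2.2]{Pra25}.

\begin{lemma}\label{epi}
For every $\infty$-operad $Z$, the map
$\lambda^*\colon\hom(Y[W^{-1}],Z)\to\hom(Y,Z)$ is a trivial fibration onto the
full subcategory of maps that send $W$ to equivalences. In particular, $\lambda$
is an epimorphism in $\Ho$.
\end{lemma}

\begin{proof}
The map $\lambda^*$ is a pullback of a product of copies of
$\hom(J,Z)\to\hom(\Delta^1,Z)$. The latter is a trivial fibration onto the full
subcategory of equivalences: a lifting problem against
$\partial\Delta^n\to\Delta^n$ transposes to one of the anodyne map $\Delta^1\to J$
against the Kan fibration $k(\Delta^n,Z)\to k(\partial\Delta^n,Z)$. A fully
faithful functor is injective on isomorphism classes, so the last claim follows
from Theorem~\ref{maps}(1).
\end{proof}

\noindent If $q\colon Y\to X$ sends $W$ to identities, then $q=\overline q\lambda$,
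where $\overline q\colon Y[W^{-1}]\to X$ is constant on each copy of $J$.

\subsection{A lifting criterion}

\begin{deff}\label{deflift}
Let $q\colon Y\to X$ be a map of dendroidal sets, and $R$ a set of arrows of $Y$
containing the identities. For $x\colon T\to X$, let
$\Lift_R(x)\subseteq\hom(T,Y)$ consist of the $h\colon T\otimes\Delta^n\to Y$ such
that $q h=x\circ\pr$ and the components of $h$ send all edges of $\Delta^n$
into~$R$.
\end{deff}

\begin{prop}\label{criterion}
Suppose that $Y$ is normal and that $\Lift_R(x)$ is weakly contractible for every
dendrex $x$ of $X$. If $W\supseteq R$ is a set of arrows that $q$ sends to
identities, then $\overline q\colon Y[W^{-1}]\to X$ is an operadic weak
equivalence.
\end{prop}

\begin{proof}
The simplicial sets $\cL(T)=\bigsqcup_{x\in X_T}\Lift_R(x)$ form a dendroidal
subspace of $\hom(-,Y)$, with $\cL_0=Y$. The projection $\cL\to X$ is $q$ on
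vertices, and it is a levelwise weak equivalence by hypothesis. So it factors as a
Reedy trivial cofibration $j\colon\cL\to\cE$ followed by a Reedy trivial fibration
$t\colon\cE\to X$.

Choose a weak equivalence $v\colon X\to X'$ to an $\infty$-operad. Factor
$v\overline q$ as a weak equivalence $u\colon Y[W^{-1}]\to Z$ followed by a
fibration $p\colon Z\to X'$. Since $u\lambda$ sends $R$ to equivalences,
composition with $u\lambda$ maps $\cL$ to $\cK Z$. Let $c\colon X\to\cK X'$ send
$x$ to $vx\circ\pr$. For $h$ in $\Lift_R(x)$ we have
$pu\lambda h=vqh=vx\circ\pr$, so the square
\[
\begin{tikzcd}[column sep=large]
\cL \arrow[r,"u\lambda\circ-"] \arrow[d,"j"'] & \cK Z \arrow[d,"\cK p"]\\
\cE \arrow[r,"ct"'] \arrow[ur,dashed,"s"] & \cK X'
\end{tikzcd}
\]
commutes. By (B) it has a lift $s$. Taking vertices gives maps of dendroidal sets
with
\[
t_0j_0=q,\qquad s_0j_0=u\lambda,\qquad ps_0=vt_0,
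\]
and $t_0$ is a weak equivalence by (A). In $\Ho$, put
$\sigma=u^{-1}s_0t_0^{-1}\colon X\to Y[W^{-1}]$. Then
\[
\overline q\sigma=v^{-1}ps_0t_0^{-1}=\id,
\qquad
\sigma\overline q\lambda=\sigma t_0j_0=u^{-1}s_0j_0=\lambda .
\]
By Lemma~\ref{epi}, the second equation gives $\sigma\overline q=\id$. So
$\overline q$ is invertible in $\Ho$, and is therefore a weak equivalence.
\end{proof}

\section{The delocalization theorem}

\subsection{The operad of elements and the root functor}\label{rootsec}

\begin{deff}[\cite{Pra25}]\label{elements}
The \emph{operad of elements} $(\omg/X)^\otimes$ of a dendroidal set $X$ has as
objects the pairs $(S,\alpha)$ with $S$ a tree and $\alpha\colon S\to X$. An
operation from $(S_1,\alpha_1),\dots,(S_n,\alpha_n)$ to $(S,\alpha)$ is a family of
maps $f_i\colon S_i\to S$ over $X$ such that
\begin{equation}\label{wide}
S\bigl(f_1(r_{S_1}),\dots,f_n(r_{S_n});r_S\bigr)\neq\emptyset .
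\end{equation}
Operations compose by composing maps of trees, which preserves \eqref{wide}
because these are operad maps. A map $f\colon S'\to S$ over $X$ is \emph{root
preserving} if $f(r_{S'})=r_S$. Such maps are unary operations, and we write $\cR$
for the set of them.
\end{deff}

\begin{rmk}
These operations are the \emph{wide and independent} maps of \cite{Pra25}, in the
form given in Lemma~3.3 of that paper and used in its proofs. Condition
\eqref{wide} says that the edges $f_i(r_{S_i})$ are pairwise incomparable and meet
every path from a leaf of $S$ to the root. Paths that start at a nullary vertex
must not be counted here. Otherwise there would be no nullary operations, and the
theorem would fail for the nullary corolla.
\end{rmk}

\noindent Put $Y=\cN_d(\omg/X)^\otimes$. Since $T$ is free on its vertices, a
dendrex $y\colon T\to Y$ consists of objects $y(e)=(S_e,\alpha_e)$ and maps
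$y_{de}\colon S_e\to S_d$ over $X$ for $e\le d$, functorial on $E(T)$, subject to
one condition. For each vertex with inputs $e_1,\dots,e_n$ and output $e$, the
family $(y_{ee_i})_i$ must satisfy \eqref{wide}. For each edge $d$, define
\[
\rho_d\colon T_d\longrightarrow S_d,\qquad \rho_d(e)=y_{de}(r_{S_e}).
\]
This is a map of trees: for a vertex of $T_d$ as above, $y_{de}$ carries the
operation of $S_e$ given by \eqref{wide} to an operation from the $\rho_d(e_i)$ to
$\rho_d(e)$. It preserves roots. The \emph{root functor} $\rt_X\colon Y\to X$ is
given by
\[
\rt_X(y)=\alpha_{r_T}\circ\rho_{r_T}\colon T\longrightarrow X .
\]
Functoriality of the $y_{de}$ gives the first of the following identities. The
second follows from it, since $\alpha_d=\alpha_{r_T}y_{r_Td}$.
\begin{equation}\label{rho}
y_{de}\circ\rho_e=\rho_d|_{T_e}\quad(e\le d),
\qquad\qquad
\alpha_d\circ\rho_d=\rt_X(y)|_{T_d}.
\end{equation}
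A map of trees $\phi\colon T'\to T$ lands in $T_d$ for $d=\phi(r_{T'})$, and
$\rt_X(y\phi)=\alpha_d\rho_d\phi=\rt_X(y)\phi$ by \eqref{rho}. So $\rt_X$ is a map
of dendroidal sets.

It is visibly natural in $X$, and it sends an object $(S,\alpha)$ to
$\alpha(r_S)$. These two properties characterize it. The second determines it when
$X$ is a tree, and every dendrex $y$ comes from the operad of elements of the tree
$S_{r_T}$. Thus $\rt_X$ is the root functor of \cite[Definition 3.11]{Pra25}.

The map $\rt_X$ sends $\cR$ to identities, because for a root preserving arrow $y$
the map $\rho_{r_T}$ is constant. Finally, $Y$ is normal. An automorphism of $T$
that fixes $y$ also fixes the dendrex $\rho_{r_T}$ of the tree $S_{r_T}$, so it is
trivial.

\subsection{The delocalization result}
We now take $q=\rt_X$ and $R=\cR$ in Definition~\ref{deflift}.

\begin{lemma}\label{initial}
For every $x\colon T\to X$, the simplicial set $\Lift_\cR(x)$ is the nerve of a
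category with an initial object.
\end{lemma}

\begin{proof}
Let $\cC$ be the category whose objects are the $y\colon T\to Y$ with
$\rt_X(y)=x$, and whose morphisms are the natural transformations with components
in $\cR$. So a morphism $y\to y'$ is a family of root preserving maps
$h_e\colon S_e\to S'_e$ over $X$ with $h_d\,y_{de}=y'_{de}\,h_e$ for $e\le d$.

\emph{The nerve of $\cC$ is $\Lift_\cR(x)$.} By Section~\ref{tensor}, we only have
to check that a chain $h=(y^0\to\dots\to y^n)$ in $\cC$ satisfies
$\rt_Xh=x\circ\pr$. Put $(S,\alpha)=y^n(r_T)$, and let $\rho\colon T\to S$ be the
map $\rho_{r_T}$ of $y^n$, so that $\alpha\rho=x$. The composites
$S^i_e\to S^n_e\to S$ lie over $X$ and commute with all the maps in the chain. They
lift $h$ to a map
$\tilde h\colon T\otimes\Delta^n\to\cN_d(\omg/S)^\otimes$. The map $\rt_S\tilde h$
sends the object $(e,i)$ to the image in $S$ of the root of $S^i_e$. This image is
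$\rho(e)$, because $S^i_e\to S^n_e$ preserves roots. As $S$ is a tree, it follows
that $\rt_S\tilde h=\rho\circ\pr$. By naturality,
$\rt_Xh=\alpha\,\rt_S\tilde h=x\circ\pr$.

\emph{The initial object.} Put $\ell(e)=(T_e,x|_{T_e})$, and let $\ell_{de}$ be the
inclusion $T_e\subseteq T_d$. Condition \eqref{wide} at a vertex of $T$ is
witnessed by that vertex, so $\ell$ is a dendrex of $Y$. Its maps $\rho_d$ are
identities, so $\rt_X(\ell)=x$. For any $y$ in $\cC$, the identities \eqref{rho}
say precisely that the root preserving maps $\rho_d\colon T_d\to S_d$ of $y$ form a
morphism $\ell\to y$. It is the only one, since any morphism $h\colon\ell\to y$
satisfies
\[
h_d(e)=y_{de}(h_e(e))=y_{de}(r_{S_e})=\rho_d(e)\qquad(e\le d).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a dendroidal set, and let $W\supseteq\cR$ be a set of arrows of
$(\omg/X)^\otimes$ that $\rt_X$ sends to identities. For instance, $W$ may be
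$\cR$ or the whole preimage of the identities. Then
\[
\overline{\rt_X}\colon\cN_d(\omg/X)^\otimes[W^{-1}]\longrightarrow X
\]
is an operadic weak equivalence. If $X$ is a simplicial set, then
$(\omg/X)^\otimes=\Delta/X$, the root functor is the last vertex map, and
$\overline{\rt_X}$ is a weak categorical equivalence.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{criterion}, whose hypotheses hold by
Section~\ref{rootsec} and Lemma~\ref{initial}.

If $X$ is a simplicial set, only linear trees map to it. A linear tree has only
unary operations, and it has one from each edge to the root. So \eqref{wide} says
just that $n=1$, and $(\omg/X)^\otimes=\Delta/X$. The root of $[m]$ is its last
vertex, so the formula for $\rt_X$ is that of the last vertex map. The last claim
follows from Theorem~\ref{operadic}.
\end{proof}

\noindent Spaces of lifts do not change under pullback, so the same proof shows
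that the root functor is a universal localization.

\begin{coro}
Let $g\colon B\to X$ be a map of dendroidal sets. Let $\cR_B$ be the set of arrows
of $Y\times_XB$ that project to a root preserving arrow of $Y$ and to an identity
of $B$. Then $(Y\times_XB)[\cR_B^{-1}]\to B$ is an operadic weak equivalence.
\end{coro}

\begin{proof}
The pullback is normal because it maps to $Y$, and
$\Lift_{\cR_B}(b)\cong\Lift_\cR(gb)$ for each dendrex $b$ of $B$. Apply
Lemma~\ref{initial} and Proposition~\ref{criterion}.
\end{proof}

\end{document}
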